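\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{The Capacity of Private Information Retrieval from\\ Three Coded Storage Constrained Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private information retrieval (PIR), a user obtains one of $K$ messages from $N$ databases and hides its index from each of them. Attia, Kumar and Tandon found the optimal download cost when every database keeps an \emph{uncoded} fraction $\mu$ of the messages, and asked what happens when coded storage is allowed. We answer this question for three databases in the limit $K\to\infty$. The storage code may be nonlinear and may mix different messages, and the answers and the decoder are unrestricted. The optimal download cost is
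\[
D^*_\infty(\mu)=\max\left\{6(1-\mu),\ \tfrac32(2-\mu)\right\},\qquad \tfrac12\le\mu\le1,
\]
and it is infinite for $\mu<1/2$. We also determine the full six-dimensional region of unequal storage sizes and download costs. It is a polyhedron, it is unchanged when storage and download are exchanged, and it is achieved by replication and single parity codes.

The key step is a new lower bound, valid for every $N$: whatever a set of databases reveals about the desired message must be stored redundantly within that set. We prove it by constructing an approximate common information from posterior samples of the messages. For every $N\ge3$, the bound gives the exact trade-off at the lowest storage levels that permit a bounded download cost, $\frac1{N-1}\le\mu\le\frac{N-1}{N(N-2)}$. Finite $K$, and intermediate storage levels for $N\ge4$, are not settled here.
\end{abstract}

\section{Introduction}

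A user who fetches a record from a distributed storage system may not want the operators to learn which record it is. Private information retrieval (PIR), introduced by Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS}, provides this guarantee unconditionally when several databases do not collude. For long messages the relevant cost is the number of downloaded bits per desired bit. If all $N$ databases hold all $K$ messages, the optimal cost is $1+1/N+\cdots+1/N^{K-1}$, as shown by Sun and Jafar \cite{SJ}.

Replication is expensive, so it is natural to ask how the download cost grows as storage shrinks. Exact answers are known when the form of the storage is prescribed. Coded PIR was studied in \cite{SRR,CHY,TGE}, and Banawan and Ulukus \cite{BU} found the capacity when each message is separately encoded with a maximum distance separable (MDS) code. Attia, Kumar and Tandon \cite{AKT} considered databases that keep an uncoded fraction $\mu$ of the data. They showed that the optimal trade-off is the lower convex hull of the points $(t/N,\sum_{k=0}^{K-1}t^{-k})$, $t=1,\ldots,N$. Their result was extended to unequal storage sizes in \cite{BAWU}, and the uncoded and MDS schemes were combined in \cite{BAU}. Unequal download limits for replicated databases were studied in \cite{Asym}.

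The first open problem listed in \cite{AKT} is the trade-off with no restriction on the storage code. Such restrictions do matter. Coding across messages can beat the separate MDS capacity \cite{ST,XSLF}. Nonlinear codes can beat all linear codes already for $N=K=2$, both with several rounds \cite{SJmulti} and with one round \cite{TSC}. For unrestricted codes, Tian \cite{Tian} gave lower bounds aimed at the two ends of the trade-off. Guo, Zhou and Tian \cite{GZT} gave a characterization within a factor of two, new codes, and a linear program built from Shannon-type inequalities.

We study the regime of many messages. There, two databases can keep the download cost bounded only by storing essentially everything twice \cite{Tian}. Three databases are therefore the first case with a genuine trade-off. To our knowledge it has not been determined before.

\textbf{Summary of Contributions--} Our main technical result (Theorem~\ref{thm:general}) is a lower bound on the redundancy among the contents of any set of databases, in terms of the download from the remaining databases. It holds for every $N$ and every single-round scheme. For three databases it says that, as $K\to\infty$,
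\begin{equation}\label{eq:new}
\mu_1+\mu_2+\beta_3\ge2,
\end{equation}
where $\mu_n$ is the normalized storage of database $n$ and $\beta_n$ is the normalized download from it. Together with inequalities obtained by known methods, \eqref{eq:new} determines the whole capacity region for three databases (Theorem~\ref{thm:three}). The same bound determines the trade-off at low storage for every $N$ (Theorem~\ref{thm:generalN}). The matching schemes are known, so the contribution is the converse. It shows that, in these cases, the gains of joint and nonlinear coding vanish as the number of messages grows.

The obstacle in proving \eqref{eq:new} is that mutual information between nonlinear functions need not come from any common part \cite{GK}. We show that privacy forces a common part to exist, approximately. The proof adapts several known devices. Resampling a variable from its conditional law is the copy step behind non-Shannon inequalities \cite{ZY,DFZ}; such inequalities were used for PIR with $N=K=2$ in \cite{TSC}. Our argument is a robust form of double Markovity \cite{CK}. Conditioning on a few variables to make others nearly independent is the idea of \cite{RT}. Choosing a random variable that optimizes a penalized entropy functional, and then testing it against perturbations, is the strategy used for instance in \cite{GGMT}. The step of freezing the query to one database is taken from \cite{Tian}.

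\subsection{Notation}
We write $[n_1:n_2]$ for the integers from $n_1$ to $n_2$, and $x^+=\max\{x,0\}$. Bold letters denote tuples, and a set in a subscript selects a subtuple, as in $\Z_{\cS}=(Z_n)_{n\in\cS}$. We abbreviate $\cS\setminus\{m\}$ to $\cS\setminus m$. All random variables take finitely many values. \emph{All entropies and mutual informations are measured in units of $L$ bits}, where $L$ is the message length.

\section{Storage Constrained PIR: Problem Statement}

There are $K$ independent messages $\W=(W_1,\ldots,W_K)$, each uniform on $\{0,1\}^L$. Thus $H(W_k)=1$ and $H(\W)=K$. Database DB$_n$, $n\in[1:N]$, stores $Z_n$, which is an arbitrary function of $\W$.

To retrieve $W_k$, the user draws a query tuple $\Q^{[k]}=(Q_1^{[k]},\ldots,Q_N^{[k]})$ from a distribution $P_k$, independently of $\W$. DB$_n$ returns $A_n^{[k]}=f_n(Q_n^{[k]},Z_n)$, where $f_n$ is an arbitrary function. The \emph{privacy constraint} is
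\begin{equation}\label{eq:privacy}
Q_n^{[k]}\sim Q_n^{[k']}\qquad\text{for all } n,k,k'.
\end{equation}
Since the queries are independent of the messages, it follows that the joint law of $(Q_n^{[k]},A_n^{[k]},\W,\Z)$ does not depend on $k$. This is the constraint used in \cite{AKT}.

The storage costs, download costs and decoding error of a scheme are
\begin{equation}\label{eq:costs}
\mu_n=\frac{H(Z_n)}{K},\qquad
\beta_n=H(A_n^{[k]}|Q_n^{[k]}),\qquad
\epsilon=\max_k H(W_k|\A^{[k]},\Q^{[k]}).
\end{equation}
The total download cost is $D=\sum_n\beta_n$. Lower bounds on these entropies also bound the number of stored bits and the expected number of downloaded bits. Our achievable schemes have zero error, and use exactly as many bits as their costs indicate.

A pair of vectors $(\bm\mu,\bm\beta)$ is \emph{achievable with $K$ messages} if, for every $\delta>0$, some scheme has error at most $\delta$ and costs that exceed $(\bm\mu,\bm\beta)$ by at most $\delta$ in each coordinate. The length $L$ may depend on $\delta$ and $K$. Let $\cR_K$ be the set of such pairs. It is closed, and it is preserved by increasing any coordinate. For equal storage sizes, the optimal download cost is
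\[
D_K^*(\mu)=\min\Big\{\sum_n\beta_n:\ ((\mu,\ldots,\mu),\bm\beta)\in\cR_K\Big\},
\]
and the capacity is its reciprocal.

\begin{claim}\label{claim:convex}
The region $\cR_K$ is convex.
\end{claim}

\begin{proof}
This is the memory sharing argument of \cite{AKT}. Split every message into blocks. Apply one scheme to some of the blocks and another scheme to the rest, with independent queries for different blocks. Privacy is preserved. The quantities in \eqref{eq:costs} are at most the corresponding weighted averages, and the weights can approximate any given proportion.
\end{proof}

\subsection{Storage Constrained PIR: The Regime of Many Messages}

The \emph{asymptotic capacity region} $\cR_\infty$ consists of all limits of sequences of points $(\bm\mu^{(i)},\bm\beta^{(i)})\in\cR_{K_i}$ with $K_i\to\infty$. We write $D_\infty^*(\mu)=\lim_{K\to\infty}D_K^*(\mu)$ when the limit exists. The message length is optimized before $K$ grows, so no relation between $L$ and $K$ is assumed.

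For a set $\cS\subseteq[1:N]$ of databases, define its \emph{redundancy}
\begin{equation}\label{eq:redundancy}
\Delta(\cS)=\sum_{n\in\cS}H(Z_n)-H(\Z_\cS)\ \ge 0.
\end{equation}
For two databases, this is the mutual information between their contents.

\section{Main Results and Discussions}

We begin with the general lower bound.

\begin{theorem}\label{thm:general}
Let $t$ be a positive integer with $t^2(N+1)^t\le K$. For every PIR scheme and every $\cS\subseteq[1:N]$ with $|\cS|\ge2$,
\begin{equation}\label{eq:general}
(|\cS|-1)\,\frac{\Delta(\cS)}{K}\ \ge\ 1-\sum_{n\notin\cS}\beta_n-\epsilon-\frac{3N(1+D)}{\sqrt t}.
\end{equation}
\end{theorem}

\begin{remark}
For fixed $N$ and bounded $D$, the last term can be taken to be $O(1/\sqrt{\log K})$, uniformly in $L$. The quantity $1-\sum_{n\notin\cS}\beta_n$ is the amount of information about the desired message that the answers from $\cS$ must supply. Theorem~\ref{thm:general} says that this fraction of \emph{every} message needs at least the redundancy of a single parity code on $\cS$.
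\end{remark}

Section~\ref{sec:general} contains the proof. The following example explains its idea.

\begin{example}
Let $N=3$, $\cS=\{1,2\}$ and $\beta_3<1$. The pair of answers $(A_1^{[k]},A_2^{[k]})$ then carries about $1-\beta_3$ units of information on $W_k$, or more.

Freeze the query to DB$_2$. By privacy, it can be completed to a valid query tuple for every $k$. Hence $Z_1$, together with one short answer from DB$_2$, produces such a pair for each of the $K$ messages. In the same way, $Z_2$ together with one short answer from DB$_1$ produces such a pair for each message. If all these pairs revealed the same fixed part of $W_k$, then both databases would essentially store that part, and $I(Z_1;Z_2)\gtrsim(1-\beta_3)K$ would follow.

In general there is no such part. The information may change with the query, and it need not be a function of $W_k$. We therefore use many pairs for the same $k$, until further pairs teach almost nothing new about $W_k$. At that point, pairs produced by the first database and pairs produced by the second lead to nearly the same posterior law of $W_k$. A sample from this posterior is then nearly a common information of $Z_1$ and $Z_2$.

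Samples for different messages can be dependent, so their contributions cannot simply be added. Instead, we start from a nearly largest approximate common information $C$. If the two answers still revealed something about $W_k$ given $C$, then a batch of posterior samples would enlarge $C$. So $C$ already accounts for everything they reveal.
\end{example}

Our second result is the capacity region for three databases.

\begin{theorem}\label{thm:three}
For $N=3$, the region $\cR_\infty$ is the set of all $(\bm\mu,\bm\beta)$ such that
\begin{equation}\label{eq:region}
\sum_{n\in\cS}\mu_n+\sum_{n\in\cT}\beta_n\ \ge\ |\cS|+|\cT|-1
\end{equation}
for all disjoint $\cS,\cT\subseteq\{1,2,3\}$ with $|\cS|\le2$ and $|\cT|\le2$. Every point of this region is achievable for every $K$, using linear codes that encode the messages separately.
\end{theorem}

\begin{remark}
Apart from nonnegativity, \eqref{eq:region} consists of the following inequalities, for all orderings $(a,b,c)$ of the databases:
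\begin{gather}
\mu_a+\mu_b\ge1,\qquad \beta_a+\beta_b\ge1,\qquad \mu_a+\beta_b\ge1,\label{eq:easy}\\
\mu_a+\mu_b+\beta_c\ge2,\qquad \beta_a+\beta_b+\mu_c\ge2.\label{eq:hard}
\end{gather}
The region is invariant under exchanging $\bm\mu$ and $\bm\beta$. The proofs do not have this symmetry. The second inequality in \eqref{eq:hard} follows from the chain rule, while our proof of the first needs Theorem~\ref{thm:general}.
\end{remark}

For any number of databases, we obtain both ends of the trade-off.

\begin{theorem}\label{thm:generalN}
For every $N\ge3$,
\begin{equation}\label{eq:generalN}
D_\infty^*(\mu)=
\begin{cases}
\infty, & \mu<\dfrac1{N-1},\\[8pt]
N(N-1)\big(1-(N-2)\mu\big), & \dfrac1{N-1}\le\mu\le\dfrac{N-1}{N(N-2)},\\[10pt]
\dfrac{N(N-1-\mu)}{(N-1)(N-2)}, & \dfrac{N-1}{N}\le\mu\le1.
\end{cases}
\end{equation}
For $N=3$, these ranges cover all storage values.
\end{theorem}

\begin{remark}
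The new part of \eqref{eq:generalN} is the converse in the second line. The first line is due to Tian \cite{Tian}. The third follows from the methods of \cite{SJ,AKT,GZT}, and we include its short proof for completeness.
\end{remark}

\begin{example}
For $N=3$, the optimal trade-off joins three corner points.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$\mu$ & $D_\infty^*(\mu)$ & Storage\\ \hline
$1/2$ & $3$ & single parity code on the three databases\\
$2/3$ & $2$ & uncoded, each bit kept at two databases\\
$1$ & $3/2$ & full replication\\ \hline
\end{tabular}
\end{center}
For $\mu\ge2/3$, the uncoded placement of \cite{AKT} is asymptotically optimal among all codes. For $1/2\le\mu<2/3$, its cost grows linearly in $K$, whereas the optimal cost tends to $6(1-\mu)$. In this range the chain rule bounds of Lemma~\ref{lem:shannon} give only $\frac32(2-\mu)$. At $\mu=1/2$, for instance, they give $9/4$, and the true value is $3$.
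\end{example}

\section{Proof of Theorem~\ref{thm:general}: General Lower Bound}\label{sec:general}

Fix a scheme and the set $\cS$, and put $s=|\cS|$. For a query tuple $q$, write
\[
O(q)=\big(f_n(q_n,Z_n)\big)_{n\in\cS}
\]
for the answers from $\cS$. A \emph{round} is a pair $(J,\Q)$, where $J$ is uniform on $[1:K]$ and $\Q$ has law $P_J$ given $J$. We use the parameters
\begin{equation}\label{eq:parameters}
\Lambda=\sqrt t,\qquad B=t(N+1)^t,\qquad \Gamma=tB\le K.
\end{equation}

For any random variable $C$ jointly distributed with $\W$, define
\begin{align*}
g(C)&=I(\W;C),\\
\ell(C)&=\sum_{m\in\cS}I(\W;C|\Z_{\cS\setminus m}),\\
h(C)&=H(O(\Q)|C,J,\Q),
\end{align*}
where the round $(J,\Q)$ is independent of $(\W,C)$. If $\ell(C)$ is small, then any $s-1$ databases in $\cS$ hold nearly all the information that $C$ has about the messages. Consider the functional
\[
F(C)=g(C)-\Lambda\,\ell(C)-\Gamma\,h(C).
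\]
It is at most $K$. From now on, fix $C$ with
\begin{equation}\label{eq:nearmax}
F(C)\ge\sup F-1.
\end{equation}
All indices and queries drawn below are independent of $(\W,C)$. In particular, conditioning an entropy on additional indices or queries has no effect when the other variables in it do not depend on them.

The first lemma records how we use the choice of $C$.

\begin{lemma}\label{lem:perturb}
For every $U$ jointly distributed with $(\W,C)$, we have $h(C,U)\le h(C)$ and
\begin{equation}\label{eq:perturb}
I(\W;U|C)+\Gamma\big[h(C)-h(C,U)\big]\ \le\ 1+\Lambda\sum_{m\in\cS}I(\W;U|\Z_{\cS\setminus m},C).
\end{equation}
\end{lemma}

\begin{proof}
Conditioning reduces entropy, which gives the first statement. For the second, expand $F(C,U)\le F(C)+1$ by the chain rule.
\end{proof}

Next, the term $\Gamma h(C)$ makes the answers in $B$ independent rounds nearly independent given $C$.

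\begin{lemma}\label{lem:indep}
Let $(J_i,\Q_i)$, $i\in[1:B]$, be independent rounds. Let $Y_0$ be their list, and put $O_i=O(\Q_i)$. Then
\[
H(O_1,\ldots,O_B|C,Y_0)\ \ge\ B\big(h(C)-\eta\big),\qquad\text{where }\ \eta=\frac{1+ND}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
Take $U=(Y_0,O_1,\ldots,O_B)$. Since $Y_0$ is independent of $(\W,C)$, each mutual information on the right of \eqref{eq:perturb} is at most $H(O_1,\ldots,O_B|Y_0)\le BD$. Therefore
\[
h(C)-h(C,U)\le\frac{1+\Lambda sBD}{\Gamma}\le\eta.
\]
The round $(J_i,\Q_i)$ is independent of $(\W,C)$ and of the other rounds. Hence
\[
H(O_i|C,Y_0,O_1,\ldots,O_{i-1})=h\big(C,(J_j,\Q_j,O_j)_{j<i}\big)\ge h(C,U).
\]
Summing over $i$ proves the lemma.
\end{proof}

Now let $J$ be uniform on $[1:K]$. Given $J$, let $\Q^{(1)},\Q^{(2)},\ldots$ be independent with law $P_J$. Define
\begin{equation}\label{eq:phi}
\varphi(r)=I\big(W_J;O(\Q^{(1)}),\ldots,O(\Q^{(r)})\,\big|\,C,J,\Q^{(1)},\ldots,\Q^{(r)}\big).
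\end{equation}
This is what $r$ retrievals of the same message reveal through $\cS$, beyond $C$.

\begin{lemma}\label{lem:saturate}
There is an integer $r$ with $1\le r\le(N+1)^t$ such that $\varphi(sr+1)-\varphi(r)\le1/t$.
\end{lemma}

\begin{proof}
The function $\varphi$ is nondecreasing and takes values in $[0,1]$. So one of the $t$ differences $\varphi((s+1)^{i+1})-\varphi((s+1)^i)$, $i\in[0:t-1]$, is at most $1/t$. Take $r=(s+1)^i$ for this $i$, and note that $sr+1\le(s+1)r$.
\end{proof}

The following lemma is the main step. It is here that privacy is used.

\begin{lemma}\label{lem:main}
We have $\varphi(1)\le(2+N+2ND)/\sqrt t$.
\end{lemma}

\begin{proof}
Let $r$ be as in Lemma~\ref{lem:saturate}. We construct a variable $U$ and apply Lemma~\ref{lem:perturb} to it.

\medskip\noindent\textbf{Step 1: Queries.} Make the following random choices.
\begin{itemize}
\item Draw $B$ independent rounds $(J_i,\Q_i)$, as in Lemma~\ref{lem:indep}.
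\item For each $m\in\cS$ and $j\in[1:r]$, independently draw a \emph{frozen query} $q_{m,j}$ from the law of $Q_m^{[k]}$. By \eqref{eq:privacy}, this law does not depend on $k$.
\item Given the choices above, for each $i$, $m$ and $j$, independently draw a tuple $\Q_{i,m,j}$ from $P_{J_i}$ conditioned on its $m$th entry being $q_{m,j}$.
\end{itemize}
Let $Y$ be the list of all these choices. Put
\[
O_i=O(\Q_i),\qquad
\bO_{i,m}=\big(O(\Q_{i,m,j})\big)_{j\in[1:r]},\qquad
\bO_i=\big(O_i,(\bO_{i,m})_{m\in\cS}\big).
\]
For each fixed $i$, and given $J_i$, the $sr+1$ tuples $\Q_i$ and $\Q_{i,m,j}$ are independent with law $P_{J_i}$. This holds because the frozen queries are independent and have the correct marginal law for every value of $J_i$. Consequently, by \eqref{eq:phi},
\begin{equation}\label{eq:saturated}
H(W_{J_i}|\bO_{i,m},C,Y)-H(W_{J_i}|\bO_i,C,Y)=\varphi(sr+1)-\varphi(r)\le\frac1t.
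\end{equation}

\medskip\noindent\textbf{Step 2: Posterior samples.} Given $(\W,C,Y)$, draw $V_1,\ldots,V_B$ independently. The variable $V_i$ is drawn from the conditional law of $W_{J_i}$ given the observed value of $(\bO_i,C,Y)$. Write $\V=(V_1,\ldots,V_B)$. By construction,
\begin{gather}
(V_i,\bO_i,C,Y)\sim(W_{J_i},\bO_i,C,Y),\label{eq:copy}\\
H(\V|\W,C,Y)=\sum_{i=1}^B H(W_{J_i}|\bO_i,C,Y).\label{eq:copyentropy}
\end{gather}
Set $U=(Y,\V)$.

\medskip\noindent\textbf{Step 3: $U$ adds little to $\ell$.} Fix $m\in\cS$. Let $G_m=(f_m(q_{m,j},Z_m))_{j\in[1:r]}$ be the answers of DB$_m$ to its frozen queries. Then $H(G_m|Y)\le r\beta_m\le rD$. The triple $(\Z_{\cS\setminus m},G_m,Y)$ determines $\bO_{i,m}$ for \emph{all} $i\in[1:B]$. Hence
\begin{align}
I(\W;U|\Z_{\cS\setminus m},C)
&\overset{(a)}{=}I(\W;\V|\Z_{\cS\setminus m},C,Y)\nonumber\\
&\overset{(b)}{\le}H(G_m|Y)+H(\V|\Z_{\cS\setminus m},G_m,C,Y)-H(\V|\W,C,Y)\nonumber\\
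&\le rD+\sum_{i=1}^B H(V_i|\bO_{i,m},C,Y)-H(\V|\W,C,Y)\nonumber\\
&\overset{(c)}{=}rD+\sum_{i=1}^B\Big[H(W_{J_i}|\bO_{i,m},C,Y)-H(W_{J_i}|\bO_i,C,Y)\Big]\nonumber\\
&\overset{(d)}{\le}rD+\frac Bt.\label{eq:leak}
\end{align}
Here $(a)$ holds because $Y$ is independent of $(\W,C)$. In $(b)$ we adjoin $G_m$ to $\V$ and apply the chain rule, noting that $G_m$ and $\Z_{\cS\setminus m}$ are functions of $(\W,Y)$. Step $(c)$ uses \eqref{eq:copy} and \eqref{eq:copyentropy}, and $(d)$ is \eqref{eq:saturated}.

\medskip\noindent\textbf{Step 4: $U$ adds almost $B\varphi(1)$ to $g$.} The answers $O_1,\ldots,O_B$ are functions of $(\W,Y)$. Therefore
\begin{align}
I(\W;U|C)
&\ge I(O_1,\ldots,O_B;\V|C,Y)\nonumber\\
&\ge H(O_1,\ldots,O_B|C,Y)-\sum_{i=1}^B H(O_i|V_i,C,Y)\nonumber\\
&\overset{(a)}{\ge}B\big(h(C)-\eta\big)-\sum_{i=1}^B H(O_i|W_{J_i},C,Y)\nonumber\\
&\overset{(b)}{=}B\big(\varphi(1)-\eta\big).\label{eq:gain}
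\end{align}
Step $(a)$ uses Lemma~\ref{lem:indep} and \eqref{eq:copy}. Step $(b)$ holds because $h(C)-H(O_i|W_{J_i},C,Y)=\varphi(1)$.

\medskip\noindent\textbf{Step 5: Comparison.} Substituting \eqref{eq:leak} and \eqref{eq:gain} in \eqref{eq:perturb} gives
\[
B\big(\varphi(1)-\eta\big)\le1+\Lambda s\Big(rD+\frac Bt\Big).
\]
We have $r/B\le1/t$, $1/B\le1/\sqrt t$ and $s\le N$. Thus
\[
\varphi(1)\le\eta+\frac{1+ND+N}{\sqrt t}=\frac{2+N+2ND}{\sqrt t}.\qedhere
\]
\end{proof}

The last lemma converts approximate common information into redundancy.

\begin{lemma}\label{lem:redundancy}
We have $g(C)\le(s-1)\Delta(\cS)+\ell(C)$.
\end{lemma}

\begin{proof}
For $m\in\cS$, let $\Z_{<m}$ denote the contents of the databases in $\cS$ with index less than $m$. From \eqref{eq:redundancy},
\[
\sum_{m\in\cS}I(Z_m;\Z_{<m})=\Delta(\cS),\qquad I(Z_m;\Z_{\cS\setminus m})\le\Delta(\cS).
\]
For each $m\in\cS$,
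\begin{align*}
I(Z_m;C|\Z_{<m})
&\le I(Z_m;C,\Z_{\cS\setminus m})-I(Z_m;\Z_{<m})\\
&\le\Delta(\cS)+I(Z_m;C|\Z_{\cS\setminus m})-I(Z_m;\Z_{<m})\\
&=\Delta(\cS)+I(\W;C|\Z_{\cS\setminus m})-I(\W;C|\Z_\cS)-I(Z_m;\Z_{<m}).
\end{align*}
Summing over $m$ gives
\[
I(\Z_\cS;C)\le(s-1)\Delta(\cS)+\ell(C)-s\,I(\W;C|\Z_\cS).
\]
The lemma follows because $g(C)=I(\Z_\cS;C)+I(\W;C|\Z_\cS)$.
\end{proof}

We can now prove the theorem. For a round $(J,\Q)$, the decoding constraint gives
\begin{align*}
1-\epsilon-\sum_{n\notin\cS}\beta_n
&\le I(W_J;O(\Q)|J,\Q)\\
&\le I(W_J;C|J)+\varphi(1)\\
&\le\frac{g(C)}{K}+\varphi(1).
\end{align*}
The last step uses $\sum_k I(W_k;C)\le I(\W;C)$, which holds because the messages are independent.

A constant random variable has $F\ge-\Gamma D$. So \eqref{eq:nearmax} and $g(C)\le K$ imply $\Lambda\ell(C)\le K+\Gamma D+1$. By \eqref{eq:parameters},
\[
\frac{\ell(C)}{K}\le\frac{2+D}{\sqrt t}.
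\]
Combining these bounds with Lemmas~\ref{lem:main} and~\ref{lem:redundancy}, we obtain
\[
(s-1)\frac{\Delta(\cS)}K\ \ge\ 1-\sum_{n\notin\cS}\beta_n-\epsilon-\frac{4+N+(2N+1)D}{\sqrt t}.
\]
Since $N\ge2$, the last numerator is at most $3N(1+D)$. This proves Theorem~\ref{thm:general}.\hfill$\square$

\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:generalN}: Lower Bounds}

We first collect the bounds that need only the chain rule. Inequality \eqref{eq:tian} is Tian's bound \cite{Tian}. The other two come from the recursion over messages used in \cite{SJ,AKT,GZT}.

\begin{lemma}\label{lem:shannon}
Let $N\ge3$, let $b\ne c$ be two databases, and put $\delta=D/K+\epsilon$. Every scheme satisfies
\begin{align}
\frac1K H(\Z_{[1:N]\setminus c})&\ge1-\frac{\beta_c}{K}-\epsilon,\label{eq:tian}\\
\mu_c+\sum_{n\notin\{b,c\}}\beta_n&\ge1-\delta,\label{eq:mixed}\\
(N-2)\Big(\sum_{n\ne c}\beta_n-1\Big)&\ge(1-\mu_c)^+-(N-1)\delta.\label{eq:dual}
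\end{align}
\end{lemma}

\begin{proof}
Given $Q_c^{[k]}$, the other queries are independent of $\W$. Together with $\Z_{[1:N]\setminus c}$, they determine the other answers. Hence
\[
H(W_k|\Z_{[1:N]\setminus c},A_c^{[k]},Q_c^{[k]})\le\epsilon.
\]
By privacy, this remains true when $(A_c^{[k]},Q_c^{[k]})$ is replaced by $(A_c^{[1]},Q_c^{[1]})$. Summing over $k$ gives $K\le H(\Z_{[1:N]\setminus c})+\beta_c+K\epsilon$, which is \eqref{eq:tian}.

For $\cN\subseteq[1:N]$ and $j\in[0:K]$, define
\[
a_n(\cN,j)=H(A_n^{[k]}|\Z_\cN,\W_{[1:j]},\Q^{[k]}).
\]
Only $Q_n^{[k]}$ matters among the queries in the conditioning. By privacy, $a_n(\cN,j)$ therefore does not depend on $k$. It lies in $[0,\beta_n]$. For $n\ne c$, put
\[
x_n=\frac1K\sum_{k=1}^K a_n(\{c\},k-1).
\]

Decoding $W_k$ with $Z_c$ and the earlier messages known gives
\begin{align*}
H(W_k|Z_c,\W_{[1:k-1]})-\epsilon
&\le I(W_k;\A^{[k]}|Z_c,\W_{[1:k-1]},\Q^{[k]})\\
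&\le\sum_{n\ne c}a_n(\{c\},k-1)-a_b(\{c\},k).
\end{align*}
Average over $k$. The terms for DB$_b$ telescope, and $H(\W|Z_c)/K=1-\mu_c$. Thus
\begin{equation}\label{eq:xlower}
\sum_{n\notin\{b,c\}}x_n\ge1-\mu_c-\delta.
\end{equation}
Since $x_n\le\beta_n$, this proves \eqref{eq:mixed}.

Next, fix any $m\ne c$. The answer $A_c^{[k]}$ is a function of $(Z_c,\Q^{[k]})$, so
\[
H(\A^{[k]}|\W_{[1:k]},\Q^{[k]})\ge a_c(\emptyset,k)+a_m(\{c\},k).
\]
Decoding $W_k$ with only the earlier messages known now gives
\[
1-\epsilon\le\sum_{n=1}^N a_n(\emptyset,k-1)-a_c(\emptyset,k)-a_m(\{c\},k).
\]
Average over $k$. The terms for DB$_c$ telescope, and the average of $a_m(\{c\},k)$ is at least $x_m-\beta_m/K$. Thus
\begin{equation}\label{eq:xupper}
0\le x_m\le\sum_{n\ne c}\beta_n-1+\delta.
\end{equation}
Sum \eqref{eq:xupper} over the $N-2$ indices $m\notin\{b,c\}$, and use \eqref{eq:xlower}. This proves \eqref{eq:dual}.
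\end{proof}

Apply Theorem~\ref{thm:general} with $\cS=[1:N]\setminus c$. By \eqref{eq:redundancy},
\[
\sum_{n\ne c}\mu_n=\frac{H(\Z_\cS)}K+\frac{\Delta(\cS)}K.
\]
The first term is bounded below by \eqref{eq:tian}. The second is nonnegative and is bounded below by \eqref{eq:general}.

Now take a point of $\cR_\infty$, and a sequence of schemes with $K\to\infty$ and $\epsilon\to0$ whose costs are asymptotically no larger than that point. The download costs are bounded, and $t$ can be taken to infinity, so all error terms vanish. We conclude that every point of $\cR_\infty$ satisfies, for all $b\ne c$,
\begin{align}
(N-2)\Big(\sum_{n\ne c}\mu_n-1\Big)&\ge(1-\beta_c)^+,\label{eq:I}\\
(N-2)\Big(\sum_{n\ne c}\beta_n-1\Big)&\ge(1-\mu_c)^+,\label{eq:II}\\
\mu_c+\sum_{n\notin\{b,c\}}\beta_n&\ge1.\label{eq:III}
\end{align}

\medskip\noindent$\bullet$ \textbf{Three databases.} For $N=3$, inequalities \eqref{eq:I}--\eqref{eq:III} are exactly \eqref{eq:easy} and \eqref{eq:hard}. This proves the converse of Theorem~\ref{thm:three}.

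\medskip\noindent$\bullet$ \textbf{Equal storage sizes.} Let every $\mu_n$ equal $\mu$. Summing \eqref{eq:tian} over $c$ gives
\[
D_K^*(\mu)\ge NK\big(1-(N-1)\mu\big),
\]
which proves the first line of \eqref{eq:generalN}. Summing \eqref{eq:I} and \eqref{eq:II} over $c$ gives, respectively,
\[
D\ge N(N-1)\big(1-(N-2)\mu\big),\qquad
D\ge\frac{N(N-1-\mu)}{(N-1)(N-2)}.
\]
If $\liminf_K D_K^*(\mu)$ is finite, then along a subsequence attaining it, the optimal download vectors converge to a point of $\cR_\infty$. Both inequalities therefore bound $\liminf_K D_K^*(\mu)$. This proves the converse of Theorem~\ref{thm:generalN}.\hfill$\square$

\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:generalN}: Achievability}

\subsection{Storage Placement and PIR Schemes}

We use two known schemes \cite{CGKS,SRR,TGE}. Each runs on a chosen set of $u\ge2$ databases, numbered $1,\ldots,u$ here, and has messages of $L=u-1$ bits. The remaining databases store and send nothing. All arithmetic is over $\mathbb F_2$.

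\medskip\noindent$\bullet$ \textbf{Replication.} Each of the $u$ databases stores the vector $\W\in\mathbb F_2^{KL}$. To retrieve $W_k$, the user draws a uniform $h\in\mathbb F_2^{KL}$. It sends $h$ to DB$_u$ and $h+e_{k,j}$ to DB$_j$ for $j<u$, where $e_{k,j}$ is the unit vector of the $j$th bit of $W_k$. Each database returns the inner product of its query with $\W$.

The sum of the answers of DB$_j$ and DB$_u$ is the $j$th bit of $W_k$. Each query is uniform, so the scheme is private. Every participating database has
\[
(\mu_n,\beta_n)=\Big(1,\frac1{u-1}\Big).
\]

\medskip\noindent$\bullet$ \textbf{Single parity code.} Append a parity bit to each message, obtaining $(w_{k,1},\ldots,w_{k,u})$ with sum zero. DB$_n$ stores $z_n=(w_{1,n},\ldots,w_{K,n})$, so that $\sum_n z_n=0$. For each $j\in[1:u-1]$, the user draws an independent uniform $h_j\in\mathbb F_2^K$. It sends $h_j+e_k$ to DB$_j$ and $h_j$ to the other participating databases, where $e_k$ is the $k$th unit vector. Each database returns the inner products of its $u-1$ query vectors with its content.

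The $u$ answers associated with $j$ sum to $w_{k,j}$. Each database sees $u-1$ independent uniform vectors, so the scheme is private. Every participating database has
\[
(\mu_n,\beta_n)=\Big(\frac1{u-1},1\Big).
\]

\subsection{Memory Sharing for Three Databases}

Suppose that $(\bm\mu,\bm\beta)$ satisfies \eqref{eq:region}. We combine five schemes:
\begin{itemize}
\item for each $n$, replication on the two databases other than DB$_n$, with weight $p_n$;
\item replication on all three databases, with weight $\rho$;
\item the single parity code on all three databases, with weight $\sigma$.
\end{itemize}
If the weights sum to one, DB$_n$ has storage $1-p_n-\sigma/2$ and download $1-p_n-\rho/2$. By Claim~\ref{claim:convex}, it suffices to find nonnegative weights of sum one such that
\begin{equation}\label{eq:LP}
p_n+\frac\sigma2\ge1-\mu_n,\qquad p_n+\frac\rho2\ge1-\beta_n,\qquad n=1,2,3.
\end{equation}
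A sum of at most one is enough, since increasing a weight preserves \eqref{eq:LP}.

By linear programming duality, the minimum of $p_1+p_2+p_3+\rho+\sigma$ subject to \eqref{eq:LP} equals the maximum of
\[
\sum_{n=1}^3\big[y_n(1-\mu_n)+y_n'(1-\beta_n)\big]
\]
over $y_n,y_n'\ge0$ with
\[
y_n+y_n'\le1,\qquad \sum_n y_n\le2,\qquad \sum_n y_n'\le2.
\]
The constraint matrix is the incidence matrix of the complete bipartite graph on $2+3$ vertices, and is therefore totally unimodular. So the maximum is attained when $y$ and $y'$ are the indicator vectors of disjoint sets $\cS$ and $\cT$, each of size at most two. Its value is
\[
|\cS|+|\cT|-\sum_{n\in\cS}\mu_n-\sum_{n\in\cT}\beta_n,
\]
which is at most one by \eqref{eq:region}. Hence $(\bm\mu,\bm\beta)\in\cR_K$ for every $K$, and Theorem~\ref{thm:three} is proved.\hfill$\square$

\subsection{Memory Sharing for General $N$}

Use either scheme on all $N$ databases, or share equally among its $N$ placements on $N-1$ databases. This gives the following points, for every $K$.
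\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
Scheme & $\mu$ & $D$\\ \hline
Single parity code, $u=N$ & $\frac1{N-1}$ & $N$\\
Single parity code, $u=N-1$ & $\frac{N-1}{N(N-2)}$ & $N-1$\\
Replication, $u=N-1$ & $\frac{N-1}N$ & $\frac{N-1}{N-2}$\\
Replication, $u=N$ & $1$ & $\frac N{N-1}$\\ \hline
\end{tabular}
\end{center}
The first two points are the endpoints of the second line of \eqref{eq:generalN}. The last two are the endpoints of its third line. Claim~\ref{claim:convex} gives the segments between them, which completes the proof of Theorem~\ref{thm:generalN}.\hfill$\square$

\section{Conclusions}

We determined the asymptotic capacity region of PIR from three storage constrained databases, with no assumption on the storage code. Replication and single parity codes achieve all of it. The converse rests on a general property of private retrieval from many messages: the information that a set of databases reveals about the desired message is, up to a vanishing error, held by every subset that omits one of its members. The same property gives the optimal trade-off at low storage for any number of databases.

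Three questions are outside the scope of these results. For $N\ge4$, Theorem~\ref{thm:generalN} does not cover $\frac{N-1}{N(N-2)}<\mu<\frac{N-1}N$. The exact trade-off for finite $K$ is not determined. Finally, we do not know whether the error $O(1/\sqrt{\log K})$ in Theorem~\ref{thm:general} can be replaced by $O(1/K)$.

\end{document}
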